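\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\newcommand{\Ord}{{\cal O}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\SL}{{\sf SLat}}
\newcommand{\Pf}{\noindent{\em Proof:} }

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On $P$-Interpolation in Theory Extensions without Locality and the Symbols which Must Be Shared in the Description Logic ${\cal EL}^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$P$-interpolation without locality}
\institute{}
\maketitle

\begin{abstract}
Peuter, Sofronie-Stokkermans and Thunert proved that $P$-interpolation passes from a convex theory to certain local extensions, if all function symbols linked by axioms count as shared. We strengthen this in two ways. A much smaller set of shared symbols is enough. Moreover, for typed axioms over ordered base theories such as posets, semilattices and Boolean algebras, locality is needed neither for interpolation nor for decidability. Counterexamples show that locality cannot be removed in general. For semilattices with operators and for ${\cal EL}^+$ we determine exactly which sets of shared symbols guarantee intermediate terms. Whether the common symbols suffice is undecidable for a given pair of signatures, but whether they suffice for all pairs is decidable.
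\end{abstract}

\section{Introduction}

The subject of this paper is the following question, known as the $P$-interpolation problem.

\smallskip\noindent
Let $R$ belong to a set $P$ of binary predicates of a theory $\T$. Suppose that two conjunctions $A$, $B$ of ground atoms together entail $aRb$, for a constant $a$ of $A$ and a constant $b$ of $B$. Is there a term $t$ over their shared vocabulary with $A\wedge B\models_\T aRt\wedge tRb$? Which function symbols have to count as shared for such a term to exist?

\smallskip\noindent
Intermediate terms of this kind are used to separate proofs when computing interpolants \cite{YM,S08}. The closest earlier work is that of Peuter, Sofronie-Stokkermans and Thunert \cite{PST}. They transfer $P$-interpolation from a convex theory $\T_0$ to $\Psi$-local extensions $\T_0\cup\K$ with clauses of a certain form. A function symbol counts as shared if chains of axioms connect it to both $A$ and $B$. They apply this to semilattices with operators and to ${\cal EL}^+$, and give one set $\K$ for which the common symbols are not enough.

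Fortin, Konev and Wolter \cite{FKW} prove interpolation for ${\cal EL}^+$ when no role inclusion mixes shared and non-shared roles. They also show that the existence of an interpolant for one given subsumption is decidable in polynomial time. For modal logics, interpolation with common modalities is known for large classes of logics without interaction axioms, and can fail in their presence \cite{Marx,Lyon}. On the algebraic side, Lipparini \cite{Lip} shows that superamalgamation is preserved when isotone, antitone or closure operations, possibly comparable ones, are added to structures which have completions. He obtains decidability for locally finite base theories.

\smallskip\noindent Our contributions are the following.
\begin{itemize}
\item We prove a transfer theorem without a locality assumption (Theorem~\ref{main}). It applies to typed axioms of any depth and arity, over base theories in whose orders elements can be inserted between finite sets. Decidability transfers as well (Corollary~\ref{dec}).
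\item The intermediate terms contain only those extension symbols which occur on one side and on which a symbol of the other side depends. This also holds for the local extensions of \cite{PST} (Proposition~\ref{local}). No smaller set can be read off the dependencies alone (Corollary~\ref{opt}).
\item We show that the theorem of \cite{PST} becomes false if locality is simply deleted, and that none of convexity, insertion and typing can be omitted from ours (Section~\ref{counter}).
\item For semilattices with operators we characterize all sets of symbols which guarantee intermediate terms (Theorem~\ref{exact}). A minimal such set cannot be computed (Theorem~\ref{undec}).
\item We give a decidable characterization of the axiom sets for which the common symbols always suffice (Theorem~\ref{inter}), and derive the consequences for ${\cal EL}^+$, including a strengthening of the interpolation theorem of \cite{FKW}.
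\end{itemize}
{\em Structure of the paper:}\/ Section~\ref{prelim} fixes the notions used. Section~\ref{typed} develops hierarchical reasoning for typed extensions, and Section~\ref{pint} uses it for interpolation. Section~\ref{slat} treats semilattices and Section~\ref{el} description logics. Section~\ref{concl} lists what remains open.

\section{Preliminaries}\label{prelim}

Let $\T_0$ be a {\em base theory} and let $\T=\T_0\cup\K$ extend it with a finite set $\Sigma_1$ of {\em extension symbols} of positive arity. By {\em constants} we mean free constants outside the signature. A {\em base atom} is a ground atom without extension symbols. The letters $A,B$ denote finite conjunctions of ground atoms, the two {\em sides}. We write $X,Y$ for the two sides in either order. An {\em $X$-constant} is a constant occurring in $X$. We count $\approx$ and the converses of binary predicates as predicates.

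\subsection{Convexity and $P$-interpolation}

A theory is {\em convex} if every conjunction of ground atoms which entails a finite non-empty disjunction of ground atoms entails one of the disjuncts. The theory $\T_0$ is {\em $R$-interpolating} if the following holds for conjunctions $A,B$ of base atoms: whenever $A\wedge B\models_{\T_0}aRb$ for an $A$-constant $a$ and a $B$-constant $b$, there is a ground term $\tau$ with $A\wedge B\models_{\T_0}aR\tau\wedge\tau Rb$ whose constants occur on both sides. It is {\em $P$-interpolating} if this holds for all $R\in P$.

An {\em order} of $\T_0$ is a predicate other than $\approx$ which is a partial order in every model. By antisymmetry, $R$-interpolation for an order $R$ implies $\approx$-interpolation.

\subsection{Shared symbols}

\begin{definition}
Let $S\subseteq\Sigma_1$. A ground term is {\em $S$-shared} if its constants occur in both $A$ and $B$ and its extension symbols are in $S$. An atom $sRt$ {\em splits} (over $S$) if $A\wedge B\models_\T sR\tau\wedge\tau Rt$ for some $S$-shared term $\tau$.

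Fix $R$ and $\Sigma_A,\Sigma_B\subseteq\Sigma_1$. We call $S$ {\em sufficient} for $(\Sigma_A,\Sigma_B)$ if, for all $A$ and $B$ with extension symbols in $\Sigma_A$ and $\Sigma_B$ respectively, every atom $aRb$ with $a$ an $A$-constant, $b$ a $B$-constant and $A\wedge B\models_\T aRb$ splits over $S$. We call $S$ {\em admissible} if it is sufficient for both $(\Sigma_A,\Sigma_B)$ and $(\Sigma_B,\Sigma_A)$.
\end{definition}
Let $z$ be a new constant and $t$ a term over $X$-constants. Adding the {\em definition} $z\approx t$ to $X$ changes neither the shared terms nor the consequences in which $z$ does not occur. We may therefore {\em purify} each side, with its own new constants, into the form $X_0\wedge D_X$. Here $X_0$ consists of base atoms, and $D_X$ of atoms $p\approx f(q_1,\dots,q_n)$ with $f\in\Sigma_X$ and constants $p,q_i$.

The sets $\K$ considered in \cite{PST} consist of pairs of clauses
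\begin{equation}\label{form}
\textstyle\bigwedge_i x_i R_i s_i\rightarrow f(\bar x)\,R\,g(\bar y),\qquad
\bigwedge_i x_i R_i y_i\rightarrow f(\bar x)\,R\,f(\bar y),
\end{equation}
where $R_i\in P$, $R$ is transitive, and each $s_i$ is a variable from $\bar y$ or an extension symbol applied to such variables. Let $\Theta_\K(\Sigma)$ be the least superset of $\Sigma$ which contains all extension symbols of a clause as soon as it contains one of them. The main theorem of \cite{PST} states that $\Theta_\K(\Sigma_A)\cap\Theta_\K(\Sigma_B)$ is admissible if $\T_0$ is convex, decidable and $P$-interpolating and the extension is {\em $\Psi$-local}. The last condition means that, to refute a ground problem, it is enough to use the instances of $\K$ whose extension terms lie in a finite set which $\Psi$ assigns to the extension terms of the problem. If $\Psi$ is the identity, the extension is {\em local}.

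We use a directed closure instead of $\Theta_\K$. The {\em target} of a clause with conclusion $s\,R\,g(\bar y)$ is $g$. Let $\dn\Sigma$ be the least superset of $\Sigma$ which contains all extension symbols of a clause as soon as it contains its target. We put
\[
S_\K(\Sigma_A,\Sigma_B)=(\Sigma_A\cap\dn\Sigma_B)\cup(\Sigma_B\cap\dn\Sigma_A)\ \subseteq\ \Theta_\K(\Sigma_A)\cap\Theta_\K(\Sigma_B).
\]
\begin{example}
Let $\K$ state that $f_1,\dots,f_n,g$ are monotone and that $f_i(x)\le g(x)$ for all $i$. Let $\Sigma_A,\Sigma_B$ be non-empty subsets of $\{f_1,\dots,f_n\}$. Then $\Theta_\K$ makes all symbols shared, whereas $S_\K(\Sigma_A,\Sigma_B)=\Sigma_A\cap\Sigma_B$. \QED
\end{example}

\section{Typed Theory Extensions}\label{typed}

\subsection{Insertion; typed clauses}

\begin{definition}
An order $Q$ of $\T_0$ has the {\em insertion property} if the following holds for every model $M$ of $\T_0$ and all finite, possibly empty, sets $Z_1,Z_2\subseteq M$ with $Z_1\times Z_2\subseteq Q^M$: some model of $\T_0$ which has $M$ as a substructure contains an element $e$ with $d_1Qe$ for all $d_1\in Z_1$ and $eQd_2$ for all $d_2\in Z_2$.
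\end{definition}
Every lattice order has this property, whatever further operations $\T_0$ has. For posets one can use the Dedekind--MacNeille completion. For semilattices one takes the meet of $Z_2$, or adjoins a greatest element if $Z_2=\emptyset$. Posets, semilattices and Boolean algebras are also convex and $\le$-interpolating \cite{S08,PST}.

\begin{definition}
Let $\Ord$ be a finite non-empty set of orders. Let every $f\in\Sigma_1$ have a {\em type} $(R_1,\dots,R_n;R)$, with argument types $R_i\in\Ord\cup\{\approx\}$ and result type $R\in\Ord$. The set $\K$ is {\em typed} if it consists of the monotonicity axioms
$\bigwedge_i x_iR_iy_i\rightarrow f(\bar x)\,R\,f(\bar y)$ for all $f\in\Sigma_1$ and of finitely many {\em inclusions}
\[ \forall\bar y\quad s\ R\ g(y_1,\dots,y_n). \]
Here $g$ has type $(R_1,\dots,R_n;R)$, the $y_i$ are distinct, and $s$ is built from $\Sigma_1$ and $\bar y$ so that:
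\begin{enumerate}[(a)]
\item $s$ begins with a symbol of result type $R$;
\item every argument in $s$ at a position of type $Q$ either begins with a symbol of result type $Q$ or is a variable $y_i$ with $R_i\in\{Q,\approx\}$.
\end{enumerate}
\end{definition}
For reflexive $R_i$, the first clause in (\ref{form}) is equivalent to $f(s_1,\dots,s_n)\,R\,g(\bar y)$ in the presence of the second. Thus all extensions of semilattices treated in \cite{PST} are typed, with $\Ord=\{\le\}$. Antitone symbols are obtained with $\Ord=\{\le,\ge\}$, and an argument of type $\approx$ carries no monotonicity requirement.

\smallskip\noindent Our assumptions in this section are:
\begin{description}
\item[H1:] $\T_0$ is convex.
\item[H2:] Every order in $\Ord$ has the insertion property.
\item[H3:] $\K$ is typed.
\end{description}

\subsection{Hierarchical reasoning without locality}

Let $G=G_0\wedge D$ be a purified conjunction of atoms and let $N$ be a finite set containing its constants. The idea is to describe a term by the set of constants in $N$ which lie below it. There are finitely many such sets, however deep the terms are. The computation resembles saturation for alternating pushdown systems \cite{BEM}.

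Let $\Gamma$ be a finite set of base atoms over $N$ and let $z$ be a new constant. For $U\subseteq N$ we write $UQt$ for the set of atoms $\{qQt\mid q\in U\}$. Define
\begin{align*}
\cl_Q(U)&=\{p\in N\mid \Gamma\cup UQz\models_{\T_0}pQz\} && (Q\in\Ord),\\
[q]_Q&=\{p\in N\mid\Gamma\models_{\T_0}pQq\} && (Q\in\Ord\cup\{\approx\}).
\end{align*}
Then $\cl_Q$ is a closure operator, and $\cl_Q(\{q\})=\cl_Q([q]_\approx)=[q]_Q$. For $Q\in\Ord$ let $L_Q$ be the family of $\cl_Q$-closed sets, and let $L_\approx=\{[q]_\approx\mid q\in N\}$. All these families are ordered by inclusion, which on $L_\approx$ is equality.

For $g$ of type $(R_1,\dots,R_n;R)$ define $F^k_g:L_{R_1}\times\dots\times L_{R_n}\to L_R$ by $F^0_g(\bar U)=\cl_R(\emptyset)$ and
\[
F^{k+1}_g(\bar U)=\cl_R\Big(\{p\mid p\approx g(\bar q)\in D,\ q_i\in U_i\text{ for all }i\}\ \cup\!\!\bigcup_{(s\,R\,g(\bar y))\in\K}\!\!F^k_s(\bar U)\Big).
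\]
Here $F^k_s(\bar U)$ is the value of $s$ when each $f$ is read as $F^k_f$ and $y_i$ as $U_i$. The one exception is that, if $R_i$ is $\approx$, an occurrence of $y_i$ at a position of type $Q\in\Ord$ is read as $\cl_Q(U_i)$. By {\bf H3} this is well defined. By induction the maps $F^k_g$ are monotone and increase with $k$. They therefore stabilize at monotone maps $F_g$, and $F_s(\bar U)\subseteq F_g(\bar U)$ for every inclusion.

\smallskip\noindent
{\bf Saturation.} Start with $\Gamma=G_0$. As long as there are $r\approx g(\bar q)\in D$ and $p\in F_g([q_1]_{R_1},\dots,[q_n]_{R_n})\setminus[r]_R$, add $pRr$ to $\Gamma$ and recompute all the objects above. After at most $|\Ord||N|^2$ additions we reach a set $\Gamma^*$ for which
\begin{equation}\label{sat}
F_g([q_1]_{R_1},\dots,[q_n]_{R_n})=[r]_R\qquad\text{for all } r\approx g(\bar q)\in D.
\end{equation}
The inclusion $\supseteq$ holds because the left side is closed and contains $r$.

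\smallskip\noindent The next lemma will be used twice, for soundness and for interpolation.

\begin{lem}\label{ind}
Fix $\Gamma$. Let $\Sigma'=\dn\Sigma'$ and $N'\subseteq N$, and let $W$ be the set of terms built from $\Sigma'$ and $N'$. Let $\G$ be a set of atoms $pQt$ with $p\in N$, $Q\in\Ord\cup\{\approx\}$ and $t\in W$. Assume the following for all $t,t_i\in W$ and all $g\in\Sigma'$, where $g$ has type $(R_1,\dots,R_n;R)$.
\begin{description}
\item[(G1)] If $Q\in\Ord$, $U\subseteq N$, and $UQt\subseteq\G$ or $(U\approx t)\subseteq\G$, then $\cl_Q(U)\,Q\,t\subseteq\G$.
\item[(G2)] If $p\approx g(\bar q)\in D$ and $q_iR_it_i\in\G$ for all $i$, then $p\,R\,g(\bar t)\in\G$.
\item[(G3)] If $s\,R\,g(\bar y)$ is in $\K$ and $p\,R\,s(\bar t)\in\G$, then $p\,R\,g(\bar t)\in\G$.
\end{description}
Then for $g\in\Sigma'$, $t_i\in W$ and $U_i\in L_{R_i}$ with $U_iR_it_i\subseteq\G$ we have $F_g(\bar U)\,R\,g(\bar t)\subseteq\G$.
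\end{lem}
\Pf We prove this for $F^k_g$ by induction on $k$. For $k=0$ use (G1) with $U=\emptyset$. For the step, consider an inclusion $s\,R\,g(\bar y)$. All symbols of $s$ are in $\Sigma'$. Apply the induction hypothesis to the subterms of $s$ from the inside out, using (G1) where a variable is read as $\cl_Q(U_i)$. This gives $F^k_s(\bar U)\,R\,s(\bar t)\subseteq\G$. By (G3) and (G2), $p\,R\,g(\bar t)\in\G$ for every $p$ in the set whose closure is $F^{k+1}_g(\bar U)$. Now apply (G1). \QED

\begin{thm}\label{hier}
Assume {\bf H1}--{\bf H3}. Then $G\models_\T\Gamma^*$. For all base atoms $\alpha_1,\dots,\alpha_m$ over $N$ ($m\ge0$), the formula $G\wedge\bigwedge_j\neg\alpha_j$ is $\T$-satisfiable if and only if $\Gamma^*\wedge\bigwedge_j\neg\alpha_j$ is $\T_0$-satisfiable.
\end{thm}
\Pf Suppose that $G\models_\T\Gamma$. The atoms entailed by $G$ in $\T$ satisfy (G1)--(G3) with $\Sigma'=\Sigma_1$ and $N'=N$. By Lemma~\ref{ind} with $t_i=q_i$, the next atom added to $\Gamma$ is entailed as well. This proves the first claim and the ``only if'' part.

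Now let $\Gamma=\Gamma^*$ and let $\Gamma\wedge\bigwedge_j\neg\alpha_j$ be $\T_0$-satisfiable. We build a model in three steps.

\smallskip\noindent
{\em Step 1: Upper bounds for closed sets.} Take a new constant $z_{Q,U}$ for each $Q\in\Ord$ and $U\in L_Q$. Let $\Gamma^+$ be the union of $\Gamma$ and all the sets $UQz_{Q,U}$. By {\bf H2} with $Z_2=\emptyset$, every model of $\Gamma$, or of $\Gamma$ and one of these sets, extends to a model of $\Gamma^+$. So $\Gamma^+$ is satisfiable, entails no $\alpha_j$, and entails no atom $pQz_{Q,U}$ with $p\in N\setminus U$. By {\bf H1} there is one model $M$ of $\T_0\cup\Gamma^+$ in which all these atoms are false. Let $e_{Q,U}$ be the value of $z_{Q,U}$.

\smallskip\noindent
{\em Step 2: Embedding the closed sets.} For each $Q\in\Ord$ we define a map $\iota_Q:L_Q\to M$, extending $M$ when necessary. We maintain the following invariant for all $V\subseteq V'$ in $L_Q$: if $\iota_Q(V)$ is defined, then it is $Q$-below $e_{Q,V'}$, and it is $Q$-below $\iota_Q(V')$ if that is defined.

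First put $\iota_Q([q]_Q)=q^M$. This is well defined by antisymmetry, and it satisfies the invariant. Then treat the remaining $U\in L_Q$ one at a time. Let $Z_1$ consist of the values $\iota_Q(V)$ already defined with $V\subseteq U$. Let $Z_2$ consist of the elements $e_{Q,V'}$ and the values $\iota_Q(V')$ already defined with $U\subseteq V'$. By the invariant, {\bf H2} yields an element between $Z_1$ and $Z_2$. We take it as $\iota_Q(U)$, which preserves the invariant.

In the final model put $\rho_Q(d)=\{p\in N\mid p^MQ\,d\}$ for $Q\in\Ord\cup\{\approx\}$. For $Q\in\Ord$ this set is closed, by the definition of $\cl_Q$. If $q\in U\in L_Q$ then $[q]_Q\subseteq U$. Hence $U\subseteq\rho_Q(\iota_Q(U))\subseteq\rho_Q(e_{Q,U})=U$, and so
\begin{equation}\label{retr}
\rho_Q(\iota_Q(U))=U,\qquad \rho_Q(q^M)=[q]_Q.
\end{equation}
By antisymmetry the second equation also holds for $\approx$.

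\smallskip\noindent
{\em Step 3: The extension functions.} Let $g$ have type $(R_1,\dots,R_n;R)$. Call a tuple $\bar d$ {\em named} for $g$ if each $d_i$ at a position of type $\approx$ is the value of a constant in $N$. Write $\rho\bar d=(\rho_{R_1}(d_1),\dots,\rho_{R_n}(d_n))$ and put
\[
g^M(\bar d)=\begin{cases}\iota_R(F_g(\rho\bar d))&\text{if $\bar d$ is named for $g$,}\\ \iota_R(N)&\text{otherwise.}\end{cases}
\]
If $d_iR_id_i'$ for all $i$, then both tuples are named or neither is, and $\rho\bar d\subseteq\rho\bar d'$ componentwise. So the monotonicity axioms hold.

Consider an inclusion $s\,R\,g(\bar y)$. If $\bar d$ is not named for $g$, the inclusion holds at $\bar d$, because $s^M(\bar d)$ lies in the image of $\iota_R$, whose greatest element is $\iota_R(N)$. If $\bar d$ is named, then by condition (b) so is every argument tuple met while evaluating $s$. Induction on $s$ with (\ref{retr}) gives $s^M(\bar d)=\iota_R(F_s(\rho\bar d))$, which is $R$-below $\iota_R(F_g(\rho\bar d))=g^M(\bar d)$.

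Finally, for $r\approx g(\bar q)\in D$, equations (\ref{sat}) and (\ref{retr}) give $g^M(\bar q^M)=\iota_R([r]_R)=r^M$. Passing to extensions in Step~2 did not change the truth values of base atoms. Thus $M$ is a model of $\T$ and of $G\wedge\bigwedge_j\neg\alpha_j$. \QED

\begin{cor}\label{dec}
Under {\bf H1}--{\bf H3}, $\T$ is convex. If ground satisfiability is decidable for $\T_0$, then it is decidable for $\T$. For fixed $\K$, a conjunction of literals of size $\ell$ is decided in time $2^{O(\ell)}$ with an oracle for $\T_0$, queried on conjunctions of literals of polynomial size.
\end{cor}
\Pf Purify all atoms involved. If $G$ entails a disjunction of base atoms, so does $\Gamma^*$. By {\bf H1}, $\Gamma^*$ then entails a disjunct, and hence so does $G$. In each round of the saturation the operators $\cl_Q$ are computed with $|\Ord||N|2^{|N|}$ queries. The tables of the maps $F^k_g$, and the number of iterations before they stabilize, are bounded by $2^{O(|N|)}$. \QED

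\section{$R$-interpolation in theory extensions}\label{pint}

In this section {\em entailed} means entailed by $A\wedge B$ in $\T$. Fix $S\subseteq\Sigma_1$. A base atom is {\em pure} if its constants are all $A$-constants or all $B$-constants. An entailed base atom is {\em separable} if it is pure, or if it splits and has the form $pQq$ with $p,q$ constants of $A\wedge B$ and $Q$ transitive in $\T_0$. The following lemma isolates the separation technique of \cite{YM,S08,PST}.

\begin{lem}\label{sep}
Let $\T_0$ be $R$-interpolating and let $\Gamma$ be a finite set of separable atoms. If $\Gamma\models_{\T_0}aRb$ for an $X$-constant $a$ and a $Y$-constant $b$, then $aRb$ splits.
\end{lem}
\Pf We form conjunctions $A',B'$ of base atoms. For each side $X$, put $c\approx c$ into $X'$ for all $X$-constants $c$. Put each pure atom of $\Gamma$ on a side containing its constants. Every other atom $pQq\in\Gamma$ splits through a shared term. Take a new constant $c$ for it, call this term $\tau_c$, and put $pQc$ on the side of $p$ and $cQq$ on the side of $q$.

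Then $A'\wedge B'\models_{\T_0}aRb$, so there is an intermediate term $\tau$ over the common and the new constants. Every $\T$-model of $A\wedge B$ satisfies $A'\wedge B'$ when each new $c$ is interpreted as $\tau_c$. Replacing each $c$ by $\tau_c$ in $\tau$ gives the required shared term. \QED

\subsection{Transfer of $P$-interpolation}

\begin{thm}\label{main}
Assume {\bf H1}--{\bf H3}, and let $\T_0$ be $P$-interpolating with $\Ord\subseteq P$. Then $S_\K(\Sigma_A,\Sigma_B)$ is admissible for every $R\in P$ and all $\Sigma_A,\Sigma_B\subseteq\Sigma_1$. If ground satisfiability in $\T_0$ is decidable and intermediate terms in $\T_0$ are computable, then intermediate terms in $\T$ are computable.
\end{thm}
\Pf Let $S=S_\K(\Sigma_A,\Sigma_B)$. Purify $A$ and $B$, and saturate $G=A\wedge B$, with $N$ the set of its constants. We show that $\Gamma$ always consists of separable atoms. This is true at the start.

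Suppose that an atom is added on account of $r\approx g(\bar q)$. By symmetry we may assume that this definition is in $D_B$. We apply Lemma~\ref{ind} with $\Sigma'=\dn\Sigma_B$ and $N'$ the set of $B$-constants. Let
\[
\G=\{\,pQt\mid pQt\text{ is entailed, and it splits if $p$ is an $A$-constant}\,\}.
\]
If $p$ is a $B$-constant, every entailed atom $pQt$ is in $\G$: should $p$ also be an $A$-constant, the atom splits through $p$ itself. We check the three conditions.

\smallskip\noindent
(G1) If $q\approx t$ is in $\G$ then so is $qQt$, so we may assume $UQt\subseteq\G$. Add the definition $z\approx t$ to $B$. All atoms of $\Gamma\cup UQz$ are now separable. For $p\in\cl_Q(U)$ they imply $pQz$ in $\T_0$. So $pQt$ is entailed, and by Lemma~\ref{sep} it splits if $p$ is an $A$-constant.

\smallskip\noindent
(G2) Let $f\in\dn\Sigma_B$ have type $(Q_1,\dots,Q_n;Q)$. Let $p\approx f(\bar p)\in D$ and $p_iQ_it_i\in\G$ for all $i$. By monotonicity $p\,Q\,f(\bar t)$ is entailed. If the definition is in $D_B$, then $p$ is a $B$-constant and we are done. Otherwise $f\in\Sigma_A\cap\dn\Sigma_B\subseteq S$, and each $p_iQ_it_i$ splits through some $\tau_i$. Then $p\,Q\,f(\bar t)$ splits through $f(\bar\tau)$.

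\smallskip\noindent
(G3) By transitivity, an intermediate term for $s(\bar t)$ also serves for the right side of the inclusion.

\smallskip\noindent
Let $g$ have type $(R_1,\dots,R_n;Q)$. By Lemma~\ref{sep}, $[q_i]_{R_i}R_i\,q_i\subseteq\G$. So for the added atom $pQr$, Lemma~\ref{ind} gives $p\,Q\,g(\bar q)\in\G$. Hence $pQr$ is entailed, and it is pure or splits.

Thus $\Gamma^*$ consists of separable atoms. If $aRb$ is entailed, then $\Gamma^*\models_{\T_0}aRb$ by Theorem~\ref{hier}, and $aRb$ splits by Lemma~\ref{sep}. Under the additional hypotheses all steps are effective. \QED

\medskip\noindent The proof gives the following procedure.
\begin{description}
\item[Step 1: Purify] $A$ and $B$, and put $\Gamma:=A_0\wedge B_0$.
\item[Step 2: Saturate] $\Gamma$. With each added atom which is not pure, store the term obtained by following (G1)--(G3) through the iteration $F^0,F^1,\dots$
\item[Step 3: Separate] $\Gamma^*\models_{\T_0}aRb$ as in Lemma~\ref{sep}.
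\end{description}

\subsection{Local extensions}

For clauses of the form (\ref{form}) which are not typed we keep locality. The argument of \cite{PST}, with a closer account of the symbols used, then yields the smaller set too.

\begin{prop}\label{local}
Let $\T_0$ be convex and $P$-interpolating with ${\approx}\in P$, and let $\K$ consist of finitely many pairs (\ref{form}). Let $A,B$ be purified, and let $\K[D]$ be the set of instances of $\K$ whose extension terms occur in $D=D_A\cup D_B$. If $\T_0\cup\K[D]\cup A\cup B\models aR'b$ for an $A$-constant $a$, a $B$-constant $b$ and $R'\in P$, then $aR'b$ splits over $S=S_\K(\Sigma_A,\Sigma_B)$.
\end{prop}
\Pf Let $\Gamma$ consist of $A_0$, $B_0$ and all separable atoms $pQq$ between constants, where $Q$ is $\approx$ or occurs in $\K$. Take $\K[D]$ and the corresponding instances of the congruence axioms, which have the second form in (\ref{form}). Replace the extension terms by their names in $D$ in all possible ways, and call the resulting set ${\cal H}$.

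We claim that if the premises of a clause in ${\cal H}$ follow from $\Gamma$, then its conclusion $pRr$ is in $\Gamma$. The conclusion is entailed. Let $p\approx f(\bar q)$ and $r\approx g(\bar e)$ be the definitions used, where possibly $g=f$. If they are on the same side, $pRr$ is pure. Otherwise, by symmetry, let the first be in $D_A$ and the second in $D_B$. Then $f\in S$. Consider a premise $q_iR_id$, where $d$ stands for $s_i(\bar e)$.
\begin{itemize}
\item If $d$ is a $B$-constant, the premise splits by Lemma~\ref{sep}.
\item If not, $s_i(\bar e)$ is defined in $D_A$. Its arguments occur on both sides and its top symbol is in $\Sigma_A\cap\dn\Sigma_B$, so it is shared. After we add $z\approx s_i(\bar e)$ to $B$, the atom $d\approx z$ is separable, and $q_iR_iz$ splits by Lemma~\ref{sep}.
\end{itemize}
In both cases $q_iR_is_i(\bar e)$ splits through some $\tau_i$. By the two clauses in (\ref{form}), $pRr$ splits through $f(\bar\tau)$. This proves the claim.

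Suppose that $\Gamma\not\models_{\T_0}aR'b$. By convexity some model of $\T_0\cup\Gamma$ falsifies $aR'b$ and all premises in ${\cal H}$ which do not follow from $\Gamma$. By the claim it satisfies ${\cal H}$, so it expands to a model of $\K[D]\cup A\cup B$. This is a contradiction. Hence Lemma~\ref{sep} applies to $aR'b$. \QED

\smallskip\noindent
In a local extension the hypothesis holds whenever $aR'b$ is entailed. For a $\Psi$-local extension, the proof in \cite{PST} first distributes definitions of the terms supplied by $\Psi$ over $D_A$ and $D_B$. The proposition then applies to the enlarged sides.

\subsection{The hypotheses cannot be omitted}\label{counter}

In each example below, two of {\bf H1}--{\bf H3} hold and $\T_0$ is $P$-interpolating. Yet there is no intermediate term, even for $S=\Sigma_1$. The first example also shows that locality cannot simply be deleted from the theorem of \cite{PST}.

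\begin{example}[without H3]
Extend the theory of semilattices with the following clauses of the form (\ref{form}), where $P=\{\le,\ge,\approx\}$:
\[ x\ge y\to f(x)\le g(y),\quad x\ge y\to f(x)\le f(y),\quad x\le y\to g(x)\le g(y).\]
Let $A$ be $a\approx f(a')\wedge c\approx c$ and let $B$ be $b\approx g(b')\wedge c\approx c$. Then $a\le g(a'\sqcap b')\le b$.

On the chain $\{-2,-1,0,1\}$ put $f(-2)=g(-2)=0$, and $f(x)=-1$, $g(x)=1$ for all other $x$. With $a'=b'=-2$, $a=b=0$ and $c=1$ this is a model. No term over $c$ has the value $0$ in it. \QED
\end{example}

\begin{example}[without H1]
Let $\T_0$ be the theory of linear orders. Atoms entail $a\le b$ only if they form a chain from $a$ to $b$; otherwise, map the constants reachable from $a$ to $1$ and all others to $0$. A chain between the two sides passes through a common constant, so $\T_0$ is $\le$-interpolating.

Add monotone symbols $f,g$. Let $A$ be $a\le f(c)\wedge a\le g(d)$ and let $B$ be $f(d)\le b\wedge g(c)\le b$. Both $c\le d$ and $d\le c$ give $a\le b$. On $\{-1,0,1\}$ put $c=-1$, $d=1$, $a=b=0$, $f\equiv0$, $g(-1)=-1$ and $g(0)=g(1)=1$. This model shows that an intermediate term must begin with $f$. Exchanging $f$ with $g$ and $c$ with $d$ shows that it must begin with $g$. \QED
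\end{example}

\begin{example}[without H2]
Let $\T_0$ be the Horn theory of posets with an upward closed predicate $E$ and a reflexive relation $R$ such that
\[E(x)\wedge E(y)\wedge x\le z\wedge y\le z\to xRy.\]
In the least model of $A\wedge B$ the order is given by chains of atoms, so $\T_0$ is $\le$-interpolating. It is also $R$-interpolating. If $aRb$ holds there by reflexivity or by a given atom, then $a$ or $b$ equals a common constant, which is an intermediate term. Otherwise $a$ and $b$ satisfy $E$ and lie below some constant $z$, say of $A$. Then $b\le c\le z$ for a common constant $c$, and $aRc\wedge cRb$ holds.

Add monotone symbols $f,g$ with $f(y_1)\le g(y_1,y_2)$ and $f(y_2)\le g(y_1,y_2)$. Let $A$ be $a\approx f(a')\wedge E(a)\wedge c\approx c$ and let $B$ be $b\approx f(b')\wedge E(b)\wedge c\approx c$. They entail $aRb$. On the chain $\{0,1\}$ let $E=\{1\}$, let $R$ be equality, $f$ the identity and $g$ the maximum. Give $c$ the value $0$ and all other constants the value $1$. Then $aRt$ fails for every term $t$ over $c$. \QED
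\end{example}

\section{Example: Semilattices with monotone operators}\label{slat}

Let $\Sigma$ be a finite set of unary symbols. For a word $u=f_1\cdots f_m$ we write $u(x)=f_1(\cdots f_m(x)\cdots)$. Let $\K$ be a finite set of axioms $\forall x\,(u(x)\le v(x))$ with $u,v\in\Sigma^+$, written $u\le v$. Let $\SL_\Sigma(\K)$ be the theory of $\sqcap$-semilattices with monotone operators satisfying $\K$. In this section $R$ is $\le$.

Let $\preceq$ be the least preorder on $\Sigma^*$ which contains $\K$ and is compatible with concatenation. The upward closed subsets of $(\Sigma^*,\preceq)$ form a model ${\cal U}$ of $\SL_\Sigma(\K)$, in which $\le$ is $\supseteq$, $\sqcap$ is $\cup$, and $f(U)={\uparrow}\{fu\mid u\in U\}$.

\subsection{Arbitrary inequalities}

The model ${\cal U}$ shows that $u(c)\le v(c)$ is valid exactly if $u\preceq v$. So $\SL_\Sigma(\K)$ can encode the word problem of any finitely presented semigroup and may be undecidable. Nevertheless the conclusion of \cite{PST} holds, with neither locality nor typing.

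\begin{thm}
For every such $\K$, the set $\Theta_\K(\Sigma_A)\cap\Theta_\K(\Sigma_B)$ is admissible.
\end{thm}
\Pf Let $E_X$ be the set of terms built from $X$-constants, $\sqcap$ and $\Theta_\K(\Sigma_X)$, and let $E=E_A\cup E_B$. For $s,t\in E$ write $s\unlhd t$ if $s\le t$ is entailed and either $s,t$ lie in the same $E_X$ or $s\le t$ splits. The terms in $E_A\cap E_B$ are shared. Hence $s\le t$ splits whenever $s\unlhd t$, $s\in E_X$ and $t\in E_Y$. This has three consequences:
\begin{itemize}
\item $\unlhd$ is a preorder;
\item if $s\unlhd t$ and $f(s),f(t)\in E$, then $f(s)\unlhd f(t)$, since $f$ is shared if these two terms lie on opposite sides;
\item if $s\unlhd t_1$, $s\unlhd t_2$ and $t_1\sqcap t_2\in E$, then $s\unlhd t_1\sqcap t_2$.
\end{itemize}
Consider the downward closed subsets of $(E,\unlhd)$ under intersection. Let $f(U)$ be the downward closure of $\{f(s)\mid s\in U\}\cap E$, and interpret each constant by its principal downset. By the three facts, every $t\in E$ evaluates to its principal downset. So $A$ and $B$ hold.

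Let $u\le v$ be an axiom. Each $\Theta_\K(\Sigma_X)$ contains all of its letters or none. By induction on length, $u(U)$ is therefore the downward closure of $\{u(s)\mid s\in U\}\cap E$, and likewise for $v$. If $u(s)\in E_X$, then $v(s)\in E_X$ and $u(s)\unlhd v(s)$. So $\K$ holds.

An entailed atom $a\le b$ is true in this model. Hence $a\unlhd b$, and the atom splits. \QED

\smallskip\noindent
The exponential bound in Corollary~\ref{dec} cannot be made polynomial, and Theorem~\ref{main} covers extensions for which no polynomial-time instantiation scheme is complete. Pushdown games were used for a related lower bound in \cite{Hof}.

\begin{prop}
There is a typed set $\K$, expressible in the form (\ref{form}), for which entailment of a ground atom from ground atoms in $\SL_\Sigma(\K)$ is {\sc ExpTime}-complete. This extension is not $\Psi$-local for any $\Psi$ computable in polynomial time.
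\end{prop}
\Pf Every language in ${\rm DTIME}(2^{O(n)})$ is accepted by an alternating pushdown automaton \cite{CKS}. Fix such an automaton, with stack alphabet $\Lambda$, for an {\sc ExpTime}-complete language. Storing the input position in the state and subdividing moves, we see that it is {\sc ExpTime}-hard to decide whether $(p_0,\gamma_0)\in{\sf Acc}$. Here ${\sf Acc}$ is the least set which contains $(e,\varepsilon)$ and is closed, for all $w\in\Lambda^*$, under given rules of the three kinds on the left:
\[
\begin{array}{l@{\qquad\quad}l}
(q,w)\Rightarrow(p,\gamma w) & \gamma(q)\le p\\
(q,\delta\gamma w)\Rightarrow(p,\gamma w) & k_{\delta\gamma}(q)\le p\\
(q_1,w),(q_2,w)\Rightarrow(p,w) & q_1\sqcap q_2\le p.
\end{array}
\]
Translate each rule into the atom on its right. Let $\K$ consist of $m_{\delta\gamma}\le\delta\gamma$ and $\gamma\le k_{\delta\gamma}m_{\delta\gamma}$ for $\gamma,\delta\in\Lambda$. This set is typed with $\Ord=\{\ge\}$.

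By induction, $(p,w)\in{\sf Acc}$ implies that $w(e)\le p$ is entailed. Conversely, in the powerset of $\Lambda^*$ with $\sqcap=\cap$, put $p=\{w\mid(p,w)\in{\sf Acc}\}$, $\gamma(U)=\gamma U$, $m_{\delta\gamma}(U)=\delta\gamma U$ and $k_{\delta\gamma}(U)=\{\gamma w\mid\delta\gamma w\in U\}$. This is a model in which $\varepsilon\in e$. So $\gamma_0(e)\le p_0$ is entailed exactly if $(p_0,\gamma_0)\in{\sf Acc}$.

Entailment of atoms from ground Horn clauses over semilattices is decidable in polynomial time. This gives the upper bound, by Corollary~\ref{dec}. It also gives the last claim, since ${\rm P}\ne\mbox{\sc ExpTime}$. \QED

\subsection{The admissible sets}

From now on {\em every axiom has the form $u\le h$ with $h\in\Sigma$}. This includes the axioms of \cite{PST}, where $|u|\le2$. As is usual for role inclusions \cite{HS}, we read $u\le h$ as a context-free production $h\to u$. Then $u\preceq g_1\cdots g_k$ holds exactly if $u=u_1\cdots u_k$ with non-empty words $u_i$ derivable from $g_i$.

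\begin{definition}
An {\em $(X,Y)$-pattern} is an inequality $f_1\cdots f_m\preceq h$ with $h\in\Sigma_Y$, together with {\em colours} $\kappa_1,\dots,\kappa_{m+1}\in\{A,B\}$ such that $\kappa_1=X$, $\kappa_{m+1}=Y$ and $f_j\in\Sigma_{\kappa_j}$ for $j\le m$. An {\em $S$-cut} of the pattern is a pair $(j,w)$ with $1\le j\le m$, $\kappa_j\ne\kappa_{j+1}$, $w\in S^+$ and
\[ f_1\cdots f_j\preceq w,\qquad wf_{j+1}\cdots f_m\preceq h. \]
\end{definition}

\begin{thm}\label{exact}
Let $\Sigma_A,\Sigma_B,S\subseteq\Sigma$.
\begin{enumerate}[(i)]
\item If $S$ is sufficient for $(\Sigma_A,\Sigma_B)$, then every $(A,B)$-pattern has an $S$-cut.
\item $S$ is admissible if and only if every $(A,B)$-pattern and every $(B,A)$-pattern has an $S$-cut.
\item If $S\subseteq\Sigma_A$, the converse of (i) holds.
\end{enumerate}
\end{thm}
\Pf (i) Given a pattern, take distinct constants $c_0,\dots,c_m,b$. Put $c_{j-1}\le f_j(c_j)$ on side $\kappa_j$, and put $h(c_m)\le b$ into $B$. Then $c_0\le b$ is entailed. The common constants are the $c_j$ with $1\le j\le m$ and $\kappa_j\ne\kappa_{j+1}$. Let $\tau$ be an $S$-shared intermediate term. Call $(j,w)$ a {\em branch} of $\tau$ if $w$ lists the operators on the way from the root to an occurrence of $c_j$.

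In ${\cal U}$, the assignment $c_i={\uparrow}(f_{i+1}\cdots f_m)$, $b={\uparrow}h$ satisfies $A\wedge B$. The value of $\tau$ is the union of the sets ${\uparrow}(wf_{j+1}\cdots f_m)$ over all branches. Since $\tau\le b$, some branch $(j,w)$ satisfies $wf_{j+1}\cdots f_m\preceq h$.

For this branch $c_0\le\tau\le w(c_j)$ is entailed, by monotonicity. Now assign $c_i={\uparrow}(f_{i+1}\cdots f_j)$ for $i\le j$, and $\emptyset$ to all other constants. This also satisfies $A\wedge B$, and $c_0\le w(c_j)$ gives $f_1\cdots f_j\preceq w$. In particular $w$ is not empty, so $(j,w)$ is an $S$-cut.

\smallskip\noindent
(ii) One direction follows from (i). For the other, use definitions to bring all atoms into the forms $p_1\sqcap p_2\le q$, $p\le f(q)$ and $f(p)\le q$, with constants $p,p_1,p_2,q$. We use a variant of the completion calculus of \cite{BBL}. Let $\vdash$ be the least relation on the set $N$ of constants which is closed under the following rules, where ``atom'' means an atom of $A\wedge B$.
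\begin{description}
\item[(R1)] $x\vdash x$.
\item[(R2)] If $x\vdash p_1$, $x\vdash p_2$ and $p_1\sqcap p_2\le q$ is an atom, then $x\vdash q$.
\item[(R3)] Let $x_0,\dots,x_m$ be a {\em path with label} $f_1\cdots f_m$, that is, for $1\le j\le m$ let $p_j\le f_j(x_j)$ be an atom with $x_{j-1}\vdash p_j$. If $f_1\cdots f_m\preceq h$, $x_m\vdash p_{m+1}$ and $h(p_{m+1})\le q$ is an atom, then $x_0\vdash q$.
\end{description}
If $x\vdash q$ then $x\le q$ is entailed. For the converse, let $r_h$ be the set of pairs joined by a path with label $\preceq h$. In the powerset of $N$, interpret $h(U)$ as the set of $r_h$-predecessors of elements of $U$, and $p$ as $\{x\mid x\vdash p\}$. Paths can be concatenated, so $r_{f_1}\circ\dots\circ r_{f_m}\subseteq r_h$ for every axiom $f_1\cdots f_m\le h$. By (R1)--(R3) all atoms hold. As $x$ belongs to the interpretation of $x$, an entailed atom $x\le q$ gives $x\vdash q$.

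We show by induction on derivations, for both directions at once, that $x\le q$ splits whenever $x\vdash q$, $x$ is an $X$-constant and $q$ is a $Y$-constant. If $q$ is a common constant, take $q$ itself. This covers (R1). Otherwise the atom with right side $q$ used in the last rule belongs to $Y$. For (R2), take the meet of the terms for $x\vdash p_1$ and $x\vdash p_2$.

For (R3), let $\kappa_j$ be a side containing $p_j\le f_j(x_j)$, and let $\kappa_{m+1}=Y$. If $\kappa_1=Y$, the term for $x\vdash p_1$ works, since $p_1\le q$ is entailed. Otherwise we have an $(X,Y)$-pattern. Let $(j,w)$ be an $S$-cut of it. Then $x_j$ is a $\kappa_j$-constant and $p_{j+1}$ is a $\kappa_{j+1}$-constant. By induction $x_j\le p_{j+1}$ splits through some $\tau$. The term $w(\tau)$ is $S$-shared, and
\[
x\le f_1\cdots f_j(x_j)\le w(\tau)\le wf_{j+1}\cdots f_m(p_{m+1})\le h(p_{m+1})\le q .
\]

\noindent
(iii) If every $(A,B)$-pattern has a cut with $\kappa_j=A$, the induction in (ii) for $X=A$ never uses the other direction. We obtain such cuts by induction on the number of colour changes. Let $(j,w)$ be a cut with $\kappa_j=B$. Then $\kappa_{j+1}=A$ and $j<m$. Since $S\subseteq\Sigma_A$, we may colour $w$ with $A$. This makes $wf_{j+1}\cdots f_m\preceq h$ a pattern with fewer changes. It has a cut at a change from $A$ to $B$, necessarily after $f_{j+1}$. As $f_1\cdots f_j\preceq w$, the same word gives a cut of the original pattern at that change. \QED

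\begin{cor}\label{opt}
The set $\Sigma_A\cap\dn\Sigma_B$ is sufficient for $(\Sigma_A,\Sigma_B)$. For every $\K$ there is a set $\K'$ with the same operator $\dn$ for which, for all $\Sigma_A$ and $\Sigma_B$, this is the least sufficient set and $S_\K(\Sigma_A,\Sigma_B)$ is the least admissible set.
\end{cor}
\Pf Cut at the first colour change with $w=f_1\cdots f_j$, and use (iii). Let $\K'=\{fh\le h\mid h\in\Sigma,\ f\in\dn\{h\}\}$. For $h\in\Sigma_B$ and $f\in\Sigma_A\cap\dn\{h\}$, consider the pattern $fh\preceq h$ with colours $A,B,B$. Its only possible cut is $(1,f)$, so by (i) every sufficient set contains $f$. \QED

\begin{thm}\label{undec}
It is undecidable, given $\K$, $\Sigma_A$ and $\Sigma_B$, whether $\Sigma_A\cap\Sigma_B$ is admissible, even if all left sides have length at most two. No algorithm computes an inclusion-minimal admissible set. Admissibility is decidable if finite automata for the languages $\{u\mid u\preceq h\}$ are given.
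\end{thm}
\Pf It is undecidable whether a grammar in Chomsky normal form with terminal alphabet $\Lambda$ generates $\Lambda^+$ \cite{HU}. We may assume that its start symbol $d$ occurs in the body of no production. Let $\K$ consist of the productions and, for new letters $e,g,h$, of
\[ de\le h,\qquad g\le h,\qquad \sigma g\le g,\qquad \sigma e\le g\qquad(\sigma\in\Lambda). \]
Let $\Sigma_A=\Sigma$ and $\Sigma_B=S=\{d,e,h\}$.

The word of a $(B,A)$-pattern begins with a letter of $S$, so it is $d$, $e$, $h$ or $de$. It can be cut at the first colour change. An $(A,B)$-pattern with $\kappa_m=A$ can be cut at $m$, taking its right side as $w$. The other $(A,B)$-patterns are $ue\preceq h$, where $u\preceq d$ or $u\in\Lambda^+$, the word $u$ is coloured $A$, and $e$ is coloured $B$. The only $w\in S^+$ with $we\preceq h$ is $d$. So $S$ is admissible exactly if $u\preceq d$ for all $u\in\Lambda^+$.

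By the patterns $x\preceq x$ for $x\in S$, every admissible set contains $S$. A minimal admissible set therefore equals $S$ exactly if $S$ is admissible. This proves the second claim.

If automata are given, the marked words $w\#v$ with $w\in S^+$ and $wv\preceq h$ form a regular language. Substitute $\{u\mid u\preceq f\}$ for each letter $f$ before $\#$, add colours with a change at $\#$, and erase $\#$. Thus the patterns with a cut form an effectively regular language, as do all patterns. Inclusion of regular languages is decidable. \QED

\subsection{Intersection-sharing}

We say that $\K$ {\em allows intersection-sharing} if $\Sigma_A\cap\Sigma_B$ is admissible for all $\Sigma_A,\Sigma_B\subseteq\Sigma$. Call an inequality $u\ell\preceq h$, with $u\in\Sigma^+$ and $\ell,h\in\Sigma$, {\em reducible} if there is a word $w\in\{h,\ell\}^+$ with $u\preceq w$ and $w\ell\preceq h$.

\begin{thm}\label{inter}
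Let $\K$ contain no trivial axiom $h\le h$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\K$ allows intersection-sharing.
\item In every axiom $u\le h$ the word $u$ begins with $h$, and all inequalities $u\ell\preceq h$ with $u\in\Sigma^+$ are reducible.
\item In every axiom $u\le h$ the word $u$ begins with $h$, all axioms are reducible, and so are all inequalities $ug^kv\ell\preceq h$ for which $ug\le h$ and $v\ell\le g$ are axioms, $g\notin\{h,\ell\}$, $k\ge0$ and $g^{k+1}\preceq g$.
\end{enumerate}
These conditions are decidable.
\end{thm}
\Pf (a)$\Rightarrow$(b). Suppose that an axiom $u\le h$ begins with $f\ne h$. Let $\Sigma_A=\{f\}$ and $\Sigma_B=\Sigma\setminus\{f\}$. The axiom gives an $(A,B)$-pattern, which has no $\emptyset$-cut. This contradicts Theorem~\ref{exact}. Next, given $u\ell\preceq h$, let $\Sigma_A=\Sigma$ and $\Sigma_B=\{h,\ell\}$. Colour $u$ with $A$ and $\ell$ with $B$. A cut of this pattern is a word $w$ as required.

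\smallskip\noindent
(b)$\Rightarrow$(a). Every word $\preceq h$ begins with $h$. Let $S=\Sigma_A\cap\Sigma_B$. By symmetry it is enough to cut each $(A,B)$-pattern $f_1\cdots f_m\preceq h$, and we use induction on $m$. We have $h=f_1\in S$. If $\kappa_m=A$, then $(m,h)$ is a cut.

Otherwise $m\ge2$ and $\ell=f_m\in\Sigma_B$. By reducibility $f_1\cdots f_{m-1}=u_1\cdots u_k$, where $u_i\preceq g_i\in\{h,\ell\}$ and $g_1\cdots g_k\ell\preceq h$. Put $u_{k+1}=\ell$, and let $i\ge1$ be least such that $u_{i+1}$ begins with colour $B$. The words $u_1,\dots,u_i$ begin with the letters $g_1,\dots,g_i$ and with colour $A$. So these letters are in $S$.

With the inherited colours, $u_i\preceq g_i$ is a shorter $(A,B)$-pattern. A cut of it gives $u_i=vv'$ and $w\in S^+$ with $v\preceq w$, $wv'\preceq g_i$ and a colour change after $v$. Then $g_1\cdots g_{i-1}w$ cuts the original pattern after $u_1\cdots u_{i-1}v$.

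\smallskip\noindent
(b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(b), note that all left sides have length at least two. So $w\preceq w'$ and $w\ne w'$ imply $|w'|<|w|$. Given $u\ell\preceq h$, choose a shortest $w$ with $u\preceq w$ and $w\ell\preceq h$. In a derivation tree of $w\ell$ from $h$, let $h=h_0,\dots,h_n=\ell$ be the rightmost branch, and let $v_ih_i\le h_{i-1}$ be the axioms used along it. By minimality $w=v_1\cdots v_n$.

If $v_i\cdots v_jh_j\preceq h_{i-1}$ is reducible, then $v_i\cdots v_j\in\{h_{i-1},h_j\}^+$, since otherwise this factor of $w$ could be shortened. In particular $v_i\in\{h_{i-1},h_i\}^+$ for all $i$.

Suppose that the sequence $h_0,\dots,h_n$ changes its value at least twice. Then there are $i<j$ with $h_{i-1}\ne g=h_i=\dots=h_{j-1}\ne h_j$. Here $v_{i+1}\cdots v_{j-1}=g^k$ with $g^{k+1}\preceq g$. By (c), $v_i\cdots v_j\in\{h_{i-1},h_j\}^+$. But $v_j$ begins with $g$, a contradiction. So all $h_i$ are in $\{h,\ell\}$, and $w\in\{h,\ell\}^+$.

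\smallskip\noindent
It remains to decide (c). For fixed $h,\ell$, the words $u$ for which $u\ell\preceq h$ is reducible arise from the context-free language $\{w\in\{h,\ell\}^+\mid w\ell\preceq h\}$ by a context-free substitution. They thus form an effectively context-free language, and the axioms can be tested for membership. For each pair of axioms, the last condition in (c) is an inclusion between two context-free subsets of $g^*$. Such languages are effectively regular by Parikh's theorem \cite{Par}. \QED

\smallskip\noindent For the axioms considered in \cite{PST} the answer can be read off directly.

\begin{cor}\label{binary}
Let all axioms be non-trivial and of the form $f\le h$ or $fg\le h$. Then $\K$ allows intersection-sharing if and only if every axiom has the form $hg\le h$ and the relation $\{(h,g)\mid(hg\le h)\in\K\}$ is transitive.
\end{cor}
\Pf The first condition in (c) says that all axioms have the form $hg\le h$, and these are reducible. The remaining tests are $hg^{k+1}\ell\preceq h$ for axioms $hg\le h$ and $g\ell\le g$ with $g\notin\{h,\ell\}$; the value $k=0$ always occurs. Only the first letter of $hg^{k+1}$ is in $\{h,\ell\}$, so the only candidate is $w=h$. It works exactly if $h\ell\le h$ is an axiom. For $g\in\{h,\ell\}$ transitivity demands nothing. \QED

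\section{Applications to ${\cal EL}$ and ${\cal EL}^+$-Subsumption}\label{el}

An ${\cal EL}^+$ CBox consists of inclusions between concepts built with $\sqcap$ and $\exists r$, and of role inclusions $r_1\circ\dots\circ r_n\sqsubseteq r$ with $n\ge1$. Read concept names as constants, $\exists r$ as an operator $r$, and role inclusions as axioms $r_1\cdots r_n\le r$. Subsumption then coincides with entailment in $\SL_\Sigma(\K)$ \cite{Saiml}. This also follows from the proof of Theorem~\ref{exact}, since the model built there from $\vdash$ is an interpretation satisfying the role inclusions.

Theorem~\ref{exact} and its consequences remain true if the concept $\top$ is allowed, as it is in \cite{FKW}. For (ii) and (iii), treat $\top$ as a common constant and add $p\le\top$ for every constant $p$ on its own side. The model built from $\vdash$ then interprets $\top$ as $N$. For (i), interpret $\top$ in ${\cal U}$ as $\emptyset$, so that its occurrences contribute nothing to the value of $\tau$.

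\begin{cor}\label{dl}
Let ${\cal C}_A\cup{\cal C}_B\models C_A\sqsubseteq C_B$, where ${\cal C}_A,{\cal C}_B$ are CBoxes and $C_A,C_B$ are concepts. Let $\Sigma_X$ be the set of roles in $C_X$ and in the concept inclusions of ${\cal C}_X$. Let $\Sigma_c$ be the set of roles occurring both in $({\cal C}_A,C_A)$ and in $({\cal C}_B,C_B)$, role inclusions included. In each of the following cases there is a concept $T$, over the common concept names and the roles in $S$, with ${\cal C}_A\cup{\cal C}_B\models C_A\sqsubseteq T$ and ${\cal C}_A\cup{\cal C}_B\models T\sqsubseteq C_B$.
\begin{enumerate}[(i)]
\item $S=\Sigma_A\cap\dn\Sigma_B$.
\item $S=\Sigma_c$, and every role inclusion of ${\cal C}_A$ whose right side is in $\Sigma_c$ has all its roles in $\Sigma_c$.
\item $S=\Sigma_A\cap\Sigma_B$, and the role inclusions satisfy the conditions of Theorem~\ref{inter}.
\end{enumerate}
\end{cor}
\Pf Name $C_A$ and $C_B$ by new constants. Then (i) is Corollary~\ref{opt} and (iii) is Theorem~\ref{inter}. In case (ii) the set of all roles of $({\cal C}_B,C_B)$ is closed under $\dn$. Hence $\Sigma_A\cap\dn\Sigma_B\subseteq\Sigma_c$, and (i) applies. \QED

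\smallskip\noindent
Theorem~4 of \cite{FKW} reaches the conclusion of (ii) under the {\em safety} assumption that every role inclusion of either CBox which contains a role of $\Sigma_c$ contains only such roles. Part (ii) restricts only ${\cal C}_A$, and only its inclusions with a shared right side.

\begin{example}
The medical ontology in \cite{PST} has the role inclusions
\[ \textsf{part-of}\circ\textsf{part-of}\sqsubseteq\textsf{part-of},\qquad \textsf{has-location}\circ\textsf{part-of}\sqsubseteq\textsf{has-location}. \]
They are not safe for a signature containing just one of the two roles, and $\Theta_\K$ never separates these roles. They do satisfy the condition of Corollary~\ref{binary}. So under these role inclusions every subsumption, with respect to any two sets of concept inclusions, has an interpolant over the common symbols. \QED
\end{example}

\section{Conclusions and future work}\label{concl}

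We have shown that $P$-interpolation and decidability transfer to typed extensions without locality, and that sharing need only follow the direction of the axioms. For semilattices with operators and for ${\cal EL}^+$ we characterized the admissible sets of symbols, as well as the axiom sets which allow intersection-sharing.

Some questions remain open. None of {\bf H1}--{\bf H3} can be omitted from Theorem~\ref{main}, but they are not necessary for every individual extension. Our exact description of the admissible sets is specific to semilattices; for Boolean algebras, for instance, we only have the admissible set $S_\K(\Sigma_A,\Sigma_B)$. We have also not determined the complexity of the test in Theorem~\ref{inter} for axioms of unbounded length.

\end{document}
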